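\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbN{\mathbb{N}}
\def\bbZ{\mathbb{Z}}
\def\id{\mathrm{id}}
\def\gp{\mathrm{gp}}
\def\st{\mathrm{st}}
\def\Hom{\mathrm{Hom}}
\def\wCat{\omega\mathbf{Cat}}
\def\wGpd{\omega\mathbf{Gpd}}
\def\qGpd{\omega\mathbf{Gpd}^{\mathrm{qs}}}
\def\CMon{\mathbf{CMon}}
\def\DD{\mathbf{D}}
\def\XX{\mathcal{X}}
\def\YY{\mathcal{Y}}
\def\hG{\widehat{\Gamma}}
\def\cG{\overline{\Gamma}}

\title{Strictification of weak inverses in strict $\omega$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

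\begin{document}
\maketitle

\begin{abstract}
\noindent We show that every strict $\omega$-category whose cells are invertible up to higher cells, and thus every $\infty$-groupoid in the sense of Kapranov and Voevodsky, is weakly equivalent to a strict $\omega$-groupoid. Moreover, the two notions have equivalent homotopy theories. This settles a comparison problem left open by the work of Simpson and Ara, and it identifies the homotopy types described by Kapranov-Voevodsky $\infty$-groupoids with those described by crossed complexes. The result is sharp: For every $n\geq 1$, we construct a strict $(n+3)$-category whose cells of dimension $>n$ are weakly invertible, but which is not weakly equivalent to any strict $(\omega,n)$-category.
\end{abstract}

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
There are two natural ways to turn the concept of a strict $\omega$-category into a concept of higher groupoid. The first is to demand that every cell has an inverse. The resulting {\em strict $\omega$-groupoids} are well understood, since Brown and Higgins \cite{BH} proved that they are equivalent to crossed complexes. The second is to keep composition strict and to demand inverses only up to higher cells. Following Ara \cite{Ara}, we call these objects {\em quasi-strict $\omega$-groupoids}. Only the second condition is invariant under weak equivalences of $\omega$-categories.

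Kapranov and Voevodsky \cite{KV} claimed that this weakening of inverses suffices to model all homotopy types. Simpson \cite{Simpson} refuted their claim by showing that the $3$-type of the sphere $S^2$ does not occur. His counterexample leaves open what quasi-strict $\omega$-groupoids do model, and in particular whether weak inverses give anything more than strict ones. Ara \cite{Ara} determined the homotopy category of simply connected strict $\omega$-groupoids and treated weak inverses for simply connected $3$-categories, leaving the general comparison as an open problem. We are not aware of a later solution. The same problem arises when invertibility is imposed only above a dimension $n$, where both variants are in use: The model categories of Ara and M\'etayer \cite{AM} are based on strict inverses and the semi-model categories of Henry and Loubaton \cite{HL} on weak ones.

A problem of the same shape was studied by Benini, Carmona and Schenkel \cite{BCS} in algebraic quantum field theory, where the time-slice axiom requires certain maps to be either isomorphisms or quasi-isomorphisms. Their idea is to avoid the coherence data of weak inverses altogether. One considers instead the left Quillen functor that inverts the relevant maps strictly, and asks whether its derived unit is a weak equivalence on those objects in which these maps are already weakly invertible. They verify this in cases where strict localization preserves weak equivalences without being derived \cite[Theorem 3.6]{BCS}, and in other cases by a reduction to free objects \cite[Theorem 4.1]{BCS}, whose main application rests on a universal covering construction from \cite{BFS}.

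We transfer this strategy from field theories to $\omega$-categories and obtain a complete answer to the comparison problem:
\begin{itemize}
\item[(i)] Every quasi-strict $\omega$-groupoid is naturally weakly equivalent to a strict one. The inclusion of strict into quasi-strict $\omega$-groupoids induces an equivalence between the associated $\infty$-categories (Theorem \ref{theo:main}).
\item[(ii)] Both notions therefore describe the same homotopy types. In particular, the universal covering of any connected homotopy type of this kind is a product of Eilenberg-Mac\,Lane spaces (Corollary \ref{cor:types}).
\item[(iii)] For every $n\geq 1$, the analogue of (i) for $(\omega,n)$-categories is false, already at the level of individual objects (Theorem \ref{theo:nogo}).
\end{itemize}
No assumptions on dimension, connectivity or homotopy groups are needed in (i). Item (iii) may come as a surprise, because each hom of a quasi-strict $(\omega,1)$-category can be strictified by (i). The obstruction lies in the composition. The interchange law forces loops from two composable homs to commute strictly, and commuting loops satisfy an identity in every strict $\omega$-groupoid that can fail, even up to homotopy, in a quasi-strict one.

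Here is how the paper is organized. Section \ref{sec:prelim} fixes our terminology and states the results about the folk model structures that we use. Section \ref{sec:groupoids} proves (i) and (ii). We first treat free models of Eilenberg-Mac\,Lane objects, for which strict localization is controlled by a filtered colimit (Proposition \ref{prop:EM}), then simply connected objects (Proposition \ref{prop:simply}), and finally the general case by passing to universal coverings. Section \ref{sec:obstruction} establishes the identity mentioned above (Proposition \ref{prop:identity}) and constructs a $4$-category that violates it, which gives (iii). Appendix \ref{app:diagrams} provides the category of labeled $1$-manifolds from which this example is built.

\section{\label{sec:prelim}Preliminaries}

\subsection{Strict and weak inverses}
All $\omega$-categories and $\omega$-functors in this paper are strict. They form a cartesian closed and locally presentable category $\wCat$. We write $s_k$ and $t_k$ for the $k$-dimensional source and target, and $u\ast_k v$ for the composite of $u$ {\em followed by} $v$ along a $k$-cell. Cells are identified with their iterated identities whenever this is convenient. For parallel cells $x,y$ of $X$, we denote by $X(x,y)$ the $\omega$-category of cells from $x$ to $y$. Any two objects count as parallel.

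The suspension $\Sigma Y$ has two objects $0,1$ and homs $\Sigma Y(0,1)=Y$, $\Sigma Y(1,0)=\emptyset$, with only identities as endomorphisms. For $k\geq 1$, an $\omega$-functor $\Sigma^kY\to X$ is a pair of parallel $(k-1)$-cells $x,y$ together with an $\omega$-functor $Y\to X(x,y)$. The $k$-disk and its boundary are $D_k:=\Sigma^kD_0$ and $\partial D_k:=\Sigma^k\emptyset$, where $D_0$ is the terminal object.

\begin{defi}\label{def:qs}
Let $X$ be an $\omega$-category and $n\geq 0$.
\begin{itemize}
\item[a)] The {\em reversible} cells form the largest set of cells of positive dimension with the following property: For every $k$-cell $u:x\to y$ in the set, there exist a $k$-cell $\bar u:y\to x$ and cells
\begin{equation}\label{eqn:weakinverse}
u\ast_{k-1}\bar u\longrightarrow 1_x\quad,\qquad \bar u\ast_{k-1}u\longrightarrow 1_y\quad,
\end{equation}
both of which belong to the set. We write $x\sim y$ if there exists a reversible cell $x\to y$.
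\item[b)] $X$ is a {\em quasi-strict $(\omega,n)$-category} if all cells of dimension $>n$ are reversible. Equivalently, for every cell $u$ of dimension $>n$ there exist $\bar u$ and arbitrary cells as in \eqref{eqn:weakinverse}.
\item[c)] $X$ is a {\em strict $(\omega,n)$-category} if, for all $k>n$, every $k$-cell has an inverse for $\ast_{k-1}$.
\end{itemize}
For $n=0$ we speak of quasi-strict and strict {\em $\omega$-groupoids}. They span full subcategories $\wGpd\subseteq\qGpd\subseteq\wCat$.
\end{defi}

The relation $\sim$ is an equivalence relation, it is compatible with compositions and it is preserved by $\omega$-functors \cite[Section 4]{LMW}. In a strict $\omega$-groupoid, every $k$-cell is invertible for all $\ast_j$ with $j<k$, see \cite[Section 1]{AM}.

\begin{defi}\label{def:we}
An $\omega$-functor $F:X\to Y$ is a {\em weak equivalence} if
\begin{itemize}
\item[(i)] for every object $y$ of $Y$ there exists an object $x$ of $X$ with $Fx\sim y$, and
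\item[(ii)] for all parallel cells $x,x'$ of $X$ and every cell $v:Fx\to Fx'$ there exists a cell $u:x\to x'$ with $Fu\sim v$.
\end{itemize}
It is a {\em trivial fibration} if both conditions hold with $=$ in place of $\sim$. Two $\omega$-categories are {\em weakly equivalent} if they are connected by a zig-zag of weak equivalences, and $X$ is {\em contractible} if $X\to D_0$ is a weak equivalence.
\end{defi}

\begin{rem}\label{rem:we}
We record some direct consequences of this definition. Weak equivalences induce weak equivalences on all homs, and they are stable under $\Sigma$, coproducts and finite products. They are also stable under filtered colimits, because the finitely many cells and equations that are given in (i) or (ii) are present at some stage of the colimit. Finally, if $X\to Y$ is a weak equivalence and $Y$ is a quasi-strict $\omega$-groupoid, then so is $X$: Condition (ii) provides first $\bar u$ and then the cells \eqref{eqn:weakinverse}.
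\end{rem}

\subsection{The folk model structures}
The following theorem collects the results of Lafont, M\'etayer and Worytkiewicz \cite[Section 4]{LMW} (items a--c) and of Ara and M\'etayer \cite{AM} (item d) on which we rely.
\begin{theo}\label{theo:folk}
\begin{itemize}
\item[a)] $\wCat$ carries a cofibrantly generated model structure with the weak equivalences and trivial fibrations of Definition \ref{def:we}. The inclusions $\partial D_k\to D_k$ are generating cofibrations and all objects are fibrant.
\item[b)] Composition with a reversible $1$-cell, on either side, is a weak equivalence between the corresponding hom $\omega$-categories.
\item[c)] The diagonal of every $X\in\wCat$ factors as $X\to \mathrm{Path}(X)\to X\times X$, where the first map is a weak equivalence, the objects of $\mathrm{Path}(X)$ are the reversible $1$-cells of $X$, and the second map sends them to their endpoints.
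\item[d)] $\wGpd$ carries a model structure whose weak equivalences and fibrations are those of $\wCat$. In particular, the left adjoint
\begin{equation}
L\,:\,\wCat\longrightarrow\wGpd
\end{equation}
of the inclusion is a left Quillen functor.
\end{itemize}
\end{theo}
The functor $L$ inverts all cells strictly. We denote the adjunction unit by $\eta_X:X\to LX$ and fix a functorial cofibrant replacement $q_X:QX\to X$, with $q_X$ a trivial fibration. Note that $\Sigma$ preserves cofibrations, since it preserves connected colimits and generating cofibrations.

We also fix a cylinder object on the point, i.e.\ a cofibration
\begin{equation}
(0,1)\,:\,D_0\sqcup D_0\longrightarrow E
\end{equation}
with $E$ contractible. By Remark \ref{rem:we}, we have $0\sim 1$ in $E$.
\begin{lem}\label{lem:interval}
If $x\sim y$ are objects of $X$, then there exists an $\omega$-functor $E\to X$ with $0\mapsto x$ and $1\mapsto y$.
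\end{lem}
\begin{proof}
By Theorem \ref{theo:folk} c), the maps $x,y:D_0\to X$ agree in the homotopy category. Since $D_0$ is cofibrant and $X$ is fibrant, they are left homotopic through any given cylinder object.
\end{proof}

For a pointed $\omega$-category $(X,x)$, let $\Omega X:=X(x,x)$, pointed by $1_x$. If $X$ is a quasi-strict $\omega$-groupoid, then $\pi_0X$ is the set of objects modulo $\sim$ and $\pi_k(X,x):=\pi_0\Omega^kX$. This is a group for $k\geq 1$ and an Abelian group for $k\geq 2$. The next lemma is well known, compare \cite{Simpson,Ara}.
\begin{lem}\label{lem:pi}
A morphism $F:X\to Y$ in $\qGpd$ is a weak equivalence if and only if it induces bijections on $\pi_0$ and on all $\pi_k$, for all base points.
\end{lem}
\begin{proof}
A weak equivalence is bijective on $\pi_0$ and induces weak equivalences on homs, which proves one direction. Conversely, suppose that $F$ induces bijections. Then $X(x,y)$ is empty if and only if $Y(Fx,Fy)$ is. For any $1$-cell $u:x\to y$, the map $(-)\ast_0u:X(x,x)\to X(x,y)$ is a weak equivalence that sends $1_x$ to $u$, and likewise for $Fu$. Hence $X(x,y)\to Y(Fx,Fy)$ again induces bijections on $\pi_0$ and all $\pi_k$. By induction, $F$ is surjective on $\pi_0$ of all iterated homs, which is Definition \ref{def:we}.
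\end{proof}

\subsection{\label{subsec:monoids}Commutative monoids and deloopings}
A monoid $M$ in $(\wCat,\times)$ is the same thing as an $\omega$-category $BM$ with one object. Let $\CMon$ be the category of commutative monoids in $\wCat$, written additively. Ordinary commutative monoids are regarded as discrete objects of $\CMon$. By the Eckmann-Hilton argument, there is for each $k\geq 2$ an adjunction
\begin{equation}\label{eqn:BOmega}
B^k\,:\,\CMon\rightleftarrows\wCat_\ast\,:\,\Omega^k
\end{equation}
with pointed $\omega$-categories. The functor $B^k$ identifies $\CMon$ with the $\omega$-categories that have exactly one cell in each dimension $<k$, and it preserves and reflects weak equivalences.

Since $\wCat$ is cartesian closed, pushouts in $\CMon$ are relative tensor products: $M\otimes_NM'$ is the coequalizer in $\wCat$ of the two maps $M\times N\times M'\rightrightarrows M\times M'$. Finite coproducts in $\CMon$ are products. Hence an arbitrary coproduct $\bigoplus_iM_i$ is the filtered colimit of the finite products of the $M_i$.

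We call an $\omega$-category {\em $1$-reduced} if it has exactly one $0$-cell and one $1$-cell. The category of $1$-reduced strict $\omega$-groupoids is equivalent to the category of chain complexes of Abelian groups concentrated in degrees $\geq 2$. Under this equivalence, homotopy groups become homology groups and $B^kA$ becomes the group $A$ in degree $k$, see \cite{BH,Ara}. Every map from a $1$-reduced $\omega$-category to a strict $\omega$-groupoid $Z$ factors through a $1$-reduced subgroupoid $B^2\Omega^2Z\subseteq Z$, hence $L$ preserves $1$-reduced objects. We may therefore regard $LB^k$ as a colimit preserving functor from $\CMon$ to chain complexes.

\section{\label{sec:groupoids}Strictification theorem for $\omega$-groupoids}
The goal of this section is to show that $\eta_X:X\to LX$ is a weak equivalence for every cofibrant quasi-strict $\omega$-groupoid $X$. We begin with a situation in which strict localization does not have to be derived.

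\begin{lem}\label{lem:telescope}
Let $S$ be a discrete commutative monoid with group completion $S^\gp$. If $S$ acts on an $\omega$-category $Y$ by weak equivalences, then $Y\to S^\gp\otimes_SY$ is a weak equivalence.
\end{lem}
\begin{proof}
Consider the category with objects $s\in S$ and morphisms $t:s\to s+t$, for $t\in S$. It is filtered and has the initial object $0$. The $S$-set $S^\gp$ is the colimit over this category of copies of $S$, with $t$ acting by translation. Hence $S^\gp\otimes_SY$ is the colimit of copies of $Y$, with $t$ acting through the given action. The morphisms out of $0$ define an object-wise weak equivalence from the constant diagram $Y$ to this diagram. The claim follows from Remark \ref{rem:we}.
\end{proof}

\begin{rem}
The functor $S^\gp\otimes_S(-)$ is the left Kan extension along the localization $BS\to BS^\gp$. Lemma \ref{lem:telescope} is thus our counterpart of \cite[Corollary 3.7]{BCS}. For the reflective localizations considered there, the Kan extension is an evaluation. Here it is a filtered colimit of evaluations, namely the telescope familiar from the group completion theorem \cite{MS}.
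\end{rem}

We now construct the free objects to which the problem will be reduced. Let $A$ be an Abelian group and choose a free presentation $0\to\bbZ[J_0]\to\bbZ[I_0]\to A\to 0$. For each $i\in I_0$, add a generator $\bar\imath$ and a relator $i+\bar\imath$, and replace $-i$ by $\bar\imath$ in the old relators. (A generator and its formal negative are used similarly in Simpson's $3$-dimensional argument \cite{Simpson}.) This gives sets $I,J$ and a homomorphism $r:\bbN[J]\to\bbN[I]$ of free commutative monoids such that
\begin{equation}\label{eqn:presentation}
0\longrightarrow\bbZ[J]\stackrel{r}{\longrightarrow}\bbZ[I]\longrightarrow A\longrightarrow 0
\end{equation}
is exact and every $i\in I$ is a summand of some $r(j)$.

Let $K\in\CMon$ be the free commutative monoid on the pointed $\omega$-category $(E,0)$. A morphism $K\to M$ is thus an $\omega$-functor $E\to M$ that sends $0$ to the unit. The object $1$ of $E$ defines a morphism $\bbN\to K$. We set $K_J:=\bigoplus_{j\in J}K$ and
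\begin{equation}
M_A\,:=\,\bbN[I]\otimes_{\bbN[J]}K_J\quad.
\end{equation}
The maps $\bbN[I]\to A$ and $K_J\to 0$ induce an augmentation $M_A\to A$.

\begin{propo}\label{prop:EM}
Let $k\geq 2$ and $P(A,k):=B^kM_A$.
\begin{itemize}
\item[a)] $P(A,k)$ is cofibrant and $P(A,k)\to B^kA$ is a weak equivalence. In particular, $P(A,k)$ is a quasi-strict $\omega$-groupoid.
\item[b)] The unit $P(A,k)\to LP(A,k)$ is a weak equivalence.
\item[c)] For every pointed quasi-strict $\omega$-groupoid $(X,x)$, every homomorphism $A\to\pi_k(X,x)$ is induced by a pointed $\omega$-functor $P(A,k)\to X$.
\end{itemize}
\end{propo}
\begin{proof}
Comparing pointed maps to an arbitrary target by means of \eqref{eqn:BOmega}, we obtain the following three descriptions. First, $B^k\bbN[I]$ arises from $D_0$ by attaching one $k$-cell for each $i\in I$. Second, $P(A,k)$ arises from $B^k\bbN[I]$ by attaching, for each $j\in J$, the cofibration $\Sigma^k(D_0\sqcup D_0)\to\Sigma^kE$ along the pair of $k$-cells $(0,r(j))$. Hence $P(A,k)$ is cofibrant. Third, $D_0\to B^kK_J$ is a pushout of a coproduct of copies of $\Sigma^k0:\Sigma^kD_0\to\Sigma^kE$, so it is a trivial cofibration. It follows that $K_J$ is contractible and, because $L$ is left Quillen, that the chain complex $LB^kK_J$ is acyclic.

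For item a), note that $r(j)\sim 0$ in $M_A$, for all $j\in J$. Since every generator is a summand of some $r(j)$, every element of $\bbN[I]$ is a reversible $1$-cell of $BM_A$. By Theorem \ref{theo:folk} b), the monoid $\bbN[I]$ therefore acts on $M_A$ by weak equivalences. Lemma \ref{lem:telescope} gives a weak equivalence
\begin{equation}\label{eqn:MA}
M_A\stackrel{\sim}{\longrightarrow}\bbZ[I]\otimes_{\bbN[I]}M_A\,\cong\,\bbZ[I]\otimes_{\bbZ[J]}K'\quad,\qquad K':=\bbZ[J]\otimes_{\bbN[J]}K_J\quad.
\end{equation}
Every endomorphism of the contractible $\omega$-category $K_J$ is a weak equivalence, so a second application of Lemma \ref{lem:telescope} shows that $K'$ is contractible. By \eqref{eqn:presentation}, the group $\bbZ[J]$ acts freely on $\bbZ[I]$ with quotient $A$. The target of \eqref{eqn:MA} is thus isomorphic, as an $\omega$-category over $A$, to $\coprod_{a\in A}K'$. Hence $M_A\to A$ is a weak equivalence.

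For item b), observe that the chain complex $LP(A,k)$ is the pushout of $B^k\bbZ[I]\leftarrow B^k\bbZ[J]\to LB^kK_J$. Using \eqref{eqn:presentation} once more, we obtain a short exact sequence of chain complexes
\begin{equation}
0\longrightarrow LB^kK_J\longrightarrow LP(A,k)\longrightarrow B^kA\longrightarrow 0\quad.
\end{equation}
Its first term is acyclic, so $LP(A,k)\to B^kA$ is a weak equivalence. The claim follows from item a) and the $2$-out-of-$3$ property.

For item c), choose objects of $\Omega^kX$ that represent the images of the generators $i\in I$. This defines a morphism $\bbN[I]\to\Omega^kX$ that sends each $r(j)$ to an object $\sim 0$. By Lemma \ref{lem:interval}, the composite $\bbN[J]\to\Omega^kX$ extends to $K_J$. The adjunct of the resulting morphism $M_A\to\Omega^kX$ induces the given homomorphism, since it does so on generators.
\end{proof}

\begin{propo}\label{prop:simply}
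Let $(X,x)$ be a pointed quasi-strict $\omega$-groupoid with trivial $\pi_0$ and $\pi_1$. Then $X$ is weakly equivalent to $\prod_{k\geq 2}B^k\pi_k(X,x)$. If $X$ is cofibrant, then $\eta_X$ is a weak equivalence.
\end{propo}
\begin{proof}
Write $A_k:=\pi_k(X,x)$ and $P_k:=P(A_k,k)$. Let $P$ be the coproduct of all $P_k$, $k\geq 2$, in $\wCat_\ast$. It is cofibrant. Each $P_k$ is $1$-reduced and $B^2$ is a left adjoint, hence
\begin{equation}
P\,\cong\,B^2\Big(\bigoplus_{k\geq 2}\Omega^2P_k\Big)
\end{equation}
is the filtered colimit of the finite products $P_2\times\cdots\times P_m$. It follows that $P$ is a quasi-strict $\omega$-groupoid and that $P_k\to P$ induces an isomorphism on $\pi_k$, for every $k\geq 2$. Similarly, $LP$ is the direct sum of the chain complexes $LP_k$. By Proposition \ref{prop:EM} b) and Lemma \ref{lem:pi}, the unit $\eta_P$ is a weak equivalence.

By Proposition \ref{prop:EM} c), there exist pointed $\omega$-functors $P_k\to X$ that induce the identity of $A_k$. Together with the augmentations, they define $\omega$-functors
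\begin{equation}
X\longleftarrow P\longrightarrow\prod_{k\geq 2}B^kA_k\quad,
\end{equation}
which are weak equivalences by Lemma \ref{lem:pi}. If $X$ is cofibrant, then $LP\to LX$ is a weak equivalence too, because left Quillen functors preserve weak equivalences between cofibrant objects. The naturality square of $\eta$ then shows that $\eta_X$ is a weak equivalence.
\end{proof}

It remains to take care of the fundamental group. Let $G$ be a group and $d:Y\to BG$ an $\omega$-functor. Each hom between objects decomposes as $Y(y,y')=\coprod_{h\in G}Y(y,y')_h$ according to the value of $d$. The {\em covering} $\widetilde Y\to Y$ has as objects the pairs $(g,y)$ of an element $g\in G$ and an object $y$ of $Y$, and as homs
\begin{equation}\label{eqn:cover}
\widetilde Y\big((g,y),(g',y')\big)\,:=\,Y(y,y')_{g^{-1}g'}\quad.
\end{equation}
If $Y$ is a strict or quasi-strict $\omega$-groupoid, then so is $\widetilde Y$, and $\widetilde Y\to Y$ induces isomorphisms on $\pi_k$ for $k\geq 2$. Since $BG$ is a strict $\omega$-groupoid, $d$ factors uniquely through $LY$.

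\begin{lem}\label{lem:cover}
If $Y$ is cofibrant, then so is $\widetilde Y$. Moreover, the map $\widetilde{\eta_Y}:\widetilde Y\to\widetilde{LY}$ exhibits $\widetilde{LY}$ as $L\widetilde Y$.
\end{lem}
\begin{proof}
For $Z\in\wCat$, let $RZ$ be the $\omega$-category whose objects are families $z=(z_g)_{g\in G}$ of objects of $Z$ and whose homs are
\begin{equation}
RZ(z,z')\,:=\,\coprod_{h\in G}\,\prod_{g\in G}Z(z_g,z'_{gh})\quad,
\end{equation}
with composition $(h,(u_g))\ast_0(h',(u'_g)):=(hh',(u_g\ast_0u'_{gh}))$. Recording $h$ defines an $\omega$-functor $RZ\to BG$. By \eqref{eqn:cover}, an $\omega$-functor $\widetilde Y\to Z$ consists of the same data as an $\omega$-functor $Y\to RZ$ over $BG$. Thus the covering functor $\wCat_{/BG}\to\wCat$ is a left adjoint. For any map $D_k\to BG$, it sends $\partial D_k\to D_k$ to a coproduct of copies of this inclusion, indexed by $G$. It therefore preserves cofibrations, which proves the first claim.

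If $Z$ is a strict $\omega$-groupoid, then so is $RZ$. For such $Z$, we find natural bijections
\begin{equation}
\Hom(\widetilde{LY},Z)\,\cong\,\Hom_{/BG}(LY,RZ)\,\cong\,\Hom_{/BG}(Y,RZ)\,\cong\,\Hom(\widetilde Y,Z)\quad,
\end{equation}
whose composite is restriction along $\widetilde{\eta_Y}$. This proves the second claim.
\end{proof}

We can now prove our strictification theorem.
\begin{theo}\label{theo:main}
For every cofibrant quasi-strict $\omega$-groupoid $X$, the unit $\eta_X:X\to LX$ is a weak equivalence. Consequently, every $X\in\qGpd$ is connected to the strict $\omega$-groupoid $X_\st:=LQX$ by the natural zig-zag of weak equivalences
\begin{equation}\label{eqn:zigzag}
X\xleftarrow{~q_X~}QX\xrightarrow{~\eta_{QX}~}X_\st\quad.
\end{equation}
The inclusion $\wGpd\subseteq\qGpd$ induces an equivalence between the $\infty$-categorical localizations at the weak equivalences, and in particular between the homotopy categories.
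\end{theo}
\begin{proof}
Let $X\in\qGpd$ be cofibrant. It is the coproduct of its connected components, each of which is a retract of $X$ and hence cofibrant. Since $L$ preserves coproducts, we may assume that $X$ is connected.

For $Y\in\qGpd$, let $\Pi Y$ be the ordinary groupoid of objects of $Y$ and $1$-cells modulo $\sim$. The map $Y\to\Pi Y$ is universal among $\omega$-functors to ordinary groupoids. These are strict $\omega$-groupoids, so $\eta_X$ induces an isomorphism $\Pi X\cong\Pi LX$. In particular, it is bijective on $\pi_0$ and $\pi_1$.

Fix any object $x$ and put $G:=\pi_1(X,x)$. Choose a retraction of the connected groupoid $\Pi X$ onto its vertex group $BG$, and let $d:X\to\Pi X\to BG$ be the composite. By \eqref{eqn:cover}, all homs between objects of $\widetilde X$ are non-empty and connected, so $\widetilde X$ has trivial $\pi_0$ and $\pi_1$. By Lemma \ref{lem:cover} and Proposition \ref{prop:simply}, the map $\widetilde X\to\widetilde{LX}$ is a weak equivalence. As coverings do not change $\pi_k$ for $k\geq 2$, the unit $\eta_X$ is bijective on all $\pi_k(X,x)$. It is thus a weak equivalence by Lemma \ref{lem:pi}.

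For arbitrary $X\in\qGpd$, the cofibrant object $QX$ is quasi-strict by Remark \ref{rem:we}, which gives \eqref{eqn:zigzag}. The functor $LQ:\qGpd\to\wGpd$ preserves weak equivalences because $L$ is left Quillen. For $Z\in\wGpd$, the adjunct $LQZ\to Z$ of $q_Z$ is natural in $Z$, and it is a weak equivalence by \eqref{eqn:zigzag} and the $2$-out-of-$3$ property. Hence both composites of $LQ$ with the inclusion are connected to the identity by natural weak equivalences. These become natural equivalences after localization, which proves the last statement.
\end{proof}

To express the consequences for homotopy types, we use an axiomatic concept of realization, as in \cite{Simpson}. By a {\em realization functor} we mean a functor $|-|$ from $\qGpd$ to topological spaces, together with a natural map from the objects of $X$ to the points of $|X|$ that induces a bijection on $\pi_0$, and natural isomorphisms $\pi_k(X,x)\cong\pi_k(|X|,x)$, for all $k\geq 1$.
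\begin{cor}\label{cor:types}
Let $|-|$ be any realization functor and $X$ a quasi-strict $\omega$-groupoid.
\begin{itemize}
\item[a)] The spaces $|X|$ and $|X_\st|$ have the same weak homotopy type.
\item[b)] If $X$ is connected, then the universal covering of this homotopy type is a product of Eilenberg-Mac\,Lane spaces.
\item[c)] If $X$ is an $m$-category, then it is connected to a strict $m$-groupoid by weak equivalences of $m$-categories.
\end{itemize}
\end{cor}
\begin{proof}
By Lemma \ref{lem:pi}, realization sends weak equivalences to weak homotopy equivalences, so item a) follows from \eqref{eqn:zigzag}. For item b), the map $|\widetilde X|\to|X|$ has a simply connected source and is bijective on $\pi_k$ for $k\geq 2$, so it models the universal covering. The proof of Proposition \ref{prop:simply}, applied to $\widetilde X$, gives weak homotopy equivalences $|\widetilde X|\leftarrow|P|\to\prod_k|B^kA_k|$. For item c), apply to \eqref{eqn:zigzag} the truncation that identifies $\sim$-equivalent $m$-cells and discards all higher cells. It leaves $X$ unchanged, preserves $\pi_k$ for $k\leq m$ and kills all other homotopy groups.
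\end{proof}

\section{\label{sec:obstruction}Obstruction to strictification for $(\omega,n)$-categories}
In this section we prove that Theorem \ref{theo:main} has no analogue for $n\geq 1$. The essential case is $n=1$. We describe a finite configuration of cells that determines two parallel $4$-cells, show that these agree whenever inverses are strict, and then construct a quasi-strict example in which they differ.

Let $C$ be an $\omega$-category with composable $1$-cells $p:c_0\to c_1$ and $p':c_1\to c_2$. We write
\begin{equation}\label{eqn:mu}
\mu\,:\,U\times V\longrightarrow X\quad,\qquad U:=C(c_0,c_1)\,,~~V:=C(c_1,c_2)\,,~~X:=C(c_0,c_2)\quad,
\end{equation}
for the composition $\omega$-functor and set $o:=\mu(p,p')$. From now on, dimensions and compositions are counted {\em inside these homs}, and $\ast_0$ is denoted by juxtaposition. We regard cells of $U$ and $V$ as cells of $X$ via $\mu(-,p')$ and $\mu(p,-)$. If $u$ is a cell of $U$ with $0$-source and $0$-target $p$, and $v$ is a cell of $V$ with $0$-source and $0$-target $p'$, then functoriality of $\mu$ gives the equation
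\begin{equation}\label{eqn:commute}
u\,v\,=\,\mu(u,v)\,=\,v\,u
\end{equation}
in $X$.

\begin{defi}\label{def:test}
A {\em test configuration} in $C$ consists of composable $1$-cells $p,p'$ as above and the following cells, where $i=1,\dots,4$:
\begin{itemize}
\item[(i)] a $1$-cell $\gamma:p\to p$ of $U$;
\item[(ii)] $1$-cells $a_i:p'\to p'$ and a $2$-cell $\alpha:a_1a_2a_3a_4\to a_4a_3a_2a_1$ of $V$;
\item[(iii)] $2$-cells $\beta:\gamma\to 1_o$ and $x_i:a_i\to 1_o$ of $X$;
\item[(iv)] $3$-cells $\xi_i:\gamma x_i\to x_i\gamma$ and $\chi:x\to\alpha\ast_1x'$ of $X$, where $x:=x_1x_2x_3x_4$ and $x':=x_4x_3x_2x_1$.
\end{itemize}
\end{defi}
Note that $\gamma x_i$ and $x_i\gamma$ are parallel by \eqref{eqn:commute}. Moving $\gamma$ past one factor at a time defines $3$-cells
\begin{subequations}\label{eqn:xi}
\begin{align}
\xi&:=(\xi_1x_2x_3x_4)\ast_2(x_1\xi_2x_3x_4)\ast_2(x_1x_2\xi_3x_4)\ast_2(x_1x_2x_3\xi_4)\,:\,\gamma x\longrightarrow x\gamma\quad,\\
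\xi'&:=(\xi_4x_3x_2x_1)\ast_2(x_4\xi_3x_2x_1)\ast_2(x_4x_3\xi_2x_1)\ast_2(x_4x_3x_2\xi_1)\,:\,\gamma x'\longrightarrow x'\gamma\quad.
\end{align}
\end{subequations}
Since $\gamma\alpha=\alpha\gamma$ by \eqref{eqn:commute}, the two $3$-cells
\begin{equation}\label{eqn:Theta}
\Theta\,:=\,\xi\ast_2(\chi\gamma)\quad,\qquad\Theta'\,:=\,(\gamma\chi)\ast_2\big((\gamma\alpha)\ast_1\xi'\big)
\end{equation}
have the same source $\gamma x$ and the same target $(\alpha\gamma)\ast_1(x'\gamma)$.

\begin{propo}\label{prop:identity}
In a strict $(\omega,1)$-category, every test configuration satisfies $\Theta=\Theta'$.
\end{propo}
\begin{proof}
The argument spells out the fact that, in a crossed complex, boundaries of $2$-cells act trivially in degree $3$. Since $X$ is a strict $\omega$-groupoid, its $3$-cells with $0$-source and $0$-target $o$ form a group $H$ under $\ast_0$. Identifying cells with their identities, the maps $s_1,t_1,s_2,t_2$ are endomorphisms of $H$. For $k=1,2$ and $y,y'\in H$ with $m:=t_ky=s_ky'$, the interchange law gives
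\begin{equation}\label{eqn:composition}
y\,m^{-1}y'\,=\,(y\ast_km)\,(m^{-1}\ast_km^{-1})\,(m\ast_ky')\,=\,y\ast_ky'\quad.
\end{equation}
If $k=1$ and $m=1$, then also $y'y=(1\ast_1y')(y\ast_1 1)=y\ast_1y'$. Hence the subgroups $\ker t_1$ and $\ker s_1$ commute with each other. Let $H'$ be the subgroup that they generate. The subgroup $N:=\ker s_2$ lies in $\ker s_1\cap\ker t_1$, so it is central in $H'$. It follows that
\begin{equation}
\nu\,:\,H'\longrightarrow N~,~~y\longmapsto y\,(s_2y)^{-1}
\end{equation}
satisfies $\nu(yy')=y\,\nu(y')\,(s_2y)^{-1}=\nu(y)\,\nu(y')$, i.e.\ it is a homomorphism to an Abelian group. It is trivial on cells of dimension $\leq 2$.

Because $y^{-1}s_1y\in\ker s_1$, a cell $y\in H$ belongs to $H'$ if and only if $s_1y$ does. The cells $\beta$ and $x_i$ lie in $\ker t_1$, so $\gamma$ and the $a_i$ belong to $H'$. Therefore, all cells that occur in \eqref{eqn:xi} and \eqref{eqn:Theta}, as well as their sources and targets, belong to $H'$. By \eqref{eqn:composition}, the map $\nu$ turns each of the compositions in these formulas into the product of $N$. We conclude that
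\begin{equation}
\nu(\Theta)\,=\,\nu(\chi)\,\prod_{i=1}^4\nu(\xi_i)\,=\,\nu(\Theta')\quad.
\end{equation}
As $s_2\Theta=s_2\Theta'$, this implies $\Theta=\Theta'$.
\end{proof}

A test configuration involves no equations other than those that hold in every $\omega$-category. This turns Proposition \ref{prop:identity} into a homotopy invariant obstruction.
\begin{cor}\label{cor:obstruction}
Suppose that $C$ is weakly equivalent to a strict $(\omega,1)$-category. Then, for every test configuration in $C$, there exists a cell $\Theta\to\Theta'$.
\end{cor}
\begin{proof}
Let $D$ be such a strict $(\omega,1)$-category. Since $QC$ is cofibrant and $D$ is fibrant, there exists a weak equivalence $F:QC\to D$. Lift the objects $c_0,c_1,c_2$, the cells $p,p'$ and then the cells of Definition \ref{def:test}, in the order listed, along the trivial fibration $q_C:QC\to C$. At each step, the prescribed source and target are parallel composites of cells that have already been lifted. (For $\xi_i$ this uses \eqref{eqn:commute} in $QC$.) We obtain a test configuration in $QC$ with associated cells $\widehat\Theta,\widehat\Theta'$. By Proposition \ref{prop:identity}, $F\widehat\Theta=F\widehat\Theta'$. Definition \ref{def:we} (ii) then provides a cell $\widehat\Theta\to\widehat\Theta'$, whose image under $q_C$ is the required cell.
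\end{proof}

Our example is built from the groups
\begin{subequations}\label{eqn:groups}
\begin{align}
\Gamma&:=\big\langle a_1,\dots,a_4~\big|~a_1a_2a_3a_4=a_4a_3a_2a_1\big\rangle\quad,\\
\hG&:=\big\langle b_1,\dots,b_4,z~\big|~z\text{ central}\,,~b_1b_2b_3b_4=z\,b_4b_3b_2b_1\big\rangle\quad,
\end{align}
\end{subequations}
where we identify $\Gamma=\hG/\langle z\rangle$ via $b_i\mapsto a_i$. Let $W$ be the monoid of words in the letters $+$ and $-$, with unit $\emptyset$. The degree $\deg u$ of a word is the number of letters $+$ minus the number of letters $-$. The following auxiliary category is constructed in Appendix \ref{app:diagrams}. We write $w\cdot w'$ for the composite of $w$ followed by $w'$.

\begin{propo}\label{prop:diagrams}
The element $z$ has infinite order. There exists a strict monoidal category $\DD$, whose monoid of objects is $W$, with the following structure:
\begin{itemize}
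\item[a)] Every hom set is non-empty and carries a free action of $\langle z\rangle$. Composition and tensor product are equivariant in each variable.
\item[b)] There are homomorphisms $\rho_u:\hG\to\mathrm{Aut}(u)$, for $u\in W$, such that $\rho_\emptyset$ is trivial, $\rho_{uv}(g)=\rho_u(g)\otimes\rho_v(g)$ and $\rho_u(z)=z^{\deg u}\,\id_u$.
\item[c)] There is a monoidal subcategory $\DD_0\subseteq\DD$, containing all objects, such that $\DD_0(u,v)\neq\emptyset$ if and only if $\deg u=\deg v$. Every $w\in\DD_0(u,v)$ satisfies $\rho_u(g)\cdot w\cdot\rho_v(g)^{-1}=w$, for all $g\in\hG$.
\end{itemize}
\end{propo}

From $\DD$ we obtain a monoid $\YY$ in the cartesian category of $2$-categories. Its objects are the words $u\in W$, its $1$-cells are the $\langle z\rangle$-orbits $[w]$ of morphisms of $\DD$, and its $2$-cells are the equivariant bijections between parallel orbits. The $1$-cells are composed and tensored by using representatives. The $2$-cells are composed vertically as maps, and their horizontal composite and tensor product are
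\begin{equation}
(\phi\cdot\phi')(w\cdot w'):=\phi(w)\cdot\phi'(w')\quad,\qquad(\phi\otimes\phi')(w\otimes w'):=\phi(w)\otimes\phi'(w')\quad.
\end{equation}
These are well defined, because by item a) the pair $(z^mw,z^{m'}w')$ has the same composite, or tensor product, as $(w,w')$ if and only if $m+m'=0$. All axioms follow from those of $\DD$ by evaluating on representatives. Note that all $2$-cells of $\YY$ are invertible and that any two parallel $1$-cells are isomorphic. Let $\YY_0\subseteq\YY$ be the submonoid consisting of all objects, the orbits of morphisms of $\DD_0$, and all $2$-cells between these orbits.

By item b), the orbit $[\rho_u(g)]$ depends only on the image of $g$ in $\Gamma$. This defines homomorphisms $\bar\rho_u$ from $\Gamma$ to the strictly invertible $1$-cells $u\to u$ of $\YY$. Let $\cG$ be the groupoid with object set $\Gamma$ and exactly one morphism $(g,g'):g\to g'$ for each pair of objects. It is a group object under component-wise multiplication. We define a $2$-functor $\triangleright:\cG\times\YY\to\YY$ by
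\begin{equation}\label{eqn:action}
g\triangleright u:=u\quad,\qquad(g,g')\triangleright y:=\bar\rho_u(g)\cdot y\cdot\bar\rho_v(g')^{-1}\quad,
\end{equation}
for all objects $u$ and all $1$-cells and $2$-cells $y$ from $u$ to $v$. This is an action because the $\bar\rho_u$ are homomorphisms. It preserves the monoid structure of $\YY$ because $\bar\rho_{uv}=\bar\rho_u\otimes\bar\rho_v$ and $\bar\rho_\emptyset$ is trivial. We can therefore form the semidirect product
\begin{equation}
\XX\,:=\,\YY\rtimes\cG\quad,\qquad(y,k)\,(y',k')\,:=\,\big(y\otimes(k\triangleright y'),\,kk'\big)\quad,
\end{equation}
which is a monoid with underlying $2$-category $\YY\times\cG$.

By item c), the identity morphisms $(g,g)$ fix the orbits in $\YY_0$ element-wise, and hence also the $2$-cells between them. The discrete subgroup $\Gamma\subseteq\cG$ thus acts trivially on $\YY_0$, so the inclusion $\YY_0\times\Gamma\to\XX$ is a morphism of monoids. Its delooping is a $3$-functor
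\begin{equation}\label{eqn:examplemu}
\mu\,:\,B\YY_0\times B\Gamma\longrightarrow B\XX\quad.
\end{equation}
Let $C$ be the $4$-category with three objects $c_0,c_1,c_2$ whose homs and composition \eqref{eqn:mu} are given by \eqref{eqn:examplemu}, with $C(c_i,c_i)=D_0$ and $C(c_i,c_j)=\emptyset$ for $i>j$.

\begin{theo}\label{theo:nogo}
For every $n\geq 1$, the $(n+3)$-category $\Sigma^{n-1}C$ is a quasi-strict $(\omega,n)$-category that is not weakly equivalent to any strict $(\omega,n)$-category.
\end{theo}
\begin{proof}
We first check that the homs of $C$ are quasi-strict $\omega$-groupoids. For $B\Gamma$ this is clear. In $B\XX$ and $B\YY_0$, all $3$-cells are invertible and any two parallel $2$-cells are connected by a $3$-cell. In $B\XX$, there exists a $2$-cell from any $1$-cell to any other. In $B\YY_0$, there exists a $2$-cell $u\to v$ if and only if $\deg u=\deg v$, and for each word there is one of opposite degree. In both cases, every cell of positive dimension admits data as in \eqref{eqn:weakinverse}. Hence $\Sigma^{n-1}C$ is a quasi-strict $(\omega,n)$-category.

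Next, we exhibit a test configuration in $C$. Let $\gamma$ be the word $+$, let $a_i\in\Gamma$ be the generators and let $\alpha$ be the identity. Choose any $2$-cell $\beta$ and set $x_i:=([\id_\emptyset],(a_i,1))$. Then $x=x'$ by the defining relation of $\Gamma$, and we take $\chi$ to be the identity. From \eqref{eqn:action} we find
\begin{equation}
\gamma x_i=\big([\id_+],(a_i,1)\big)\quad,\qquad x_i\gamma=\big([\rho_+(b_i)],(a_i,1)\big)\quad.
\end{equation}
Let $\xi_i$ be given by the equivariant bijection $\phi_i$ with $\phi_i(\id_+)=\rho_+(b_i)$. Again by \eqref{eqn:action}, the $3$-cell $x_1\cdots x_{i-1}\,\xi_i\,x_{i+1}\cdots x_4$ is given by the bijection $\bar\rho_+(a_1\cdots a_{i-1})\cdot\phi_i$, which sends $\rho_+(b_1\cdots b_{i-1})$ to $\rho_+(b_1\cdots b_i)$. The same computation applies in the reverse order. Since $\Theta=\xi$ and $\Theta'=\xi'$, we obtain
\begin{equation}
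\Theta(\id_+)\,=\,\rho_+(b_1b_2b_3b_4)\,=\,z\,\rho_+(b_4b_3b_2b_1)\,=\,z\,\Theta'(\id_+)\quad.
\end{equation}
The action of $\langle z\rangle$ is free, so $\Theta\neq\Theta'$. As $B\XX$ is a $3$-category, there is no cell $\Theta\to\Theta'$. By Corollary \ref{cor:obstruction}, this proves the theorem for $n=1$.

Finally, suppose that $\Sigma Y$ is weakly equivalent to a strict $(\omega,n+1)$-category $D$. Choose a weak equivalence $Q\Sigma Y\to D$ and lift the two objects of $\Sigma Y$ to $Q\Sigma Y$. Passing to homs shows that $Y$ is weakly equivalent to a hom of $D$, which is a strict $(\omega,n)$-category. The general case thus follows by induction on $n$.
\end{proof}

\begin{rem}
The $3$-category $B\XX$ is weakly equivalent to $B^3\bbZ$ by Proposition \ref{prop:simply}. This does not conflict with Proposition \ref{prop:identity}. The equations \eqref{eqn:commute} need not lift to a cofibrant replacement of $B\XX$ alone, whereas they hold automatically in a cofibrant replacement of $C$.
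\end{rem}

\appendix

\section{\label{app:diagrams}A category of labeled $1$-manifolds}
This appendix proves Proposition \ref{prop:diagrams}. The construction is a variant of the description of free compact closed categories by Kelly and Laplaza \cite{KL}. We need one property of the groups \eqref{eqn:groups}.
\begin{lem}\label{lem:classfunction}
The element $z\in\hG$ has infinite order, and there exists a conjugation invariant function $\theta:\hG\to\bbZ$ such that $\theta(zg)=\theta(g)+1$, for all $g\in\hG$.
\end{lem}
\begin{proof}
Sending $b_1,b_2$ to the standard generators of the integral Heisenberg group, $b_3,b_4$ to $1$ and $z$ to the commutator of the two generators defines a homomorphism. Hence $z$ has infinite order.

For the existence of $\theta$, it suffices to show that $\langle z\rangle$ acts freely on the set of conjugacy classes of $\hG$. Suppose that $z^mg=hgh^{-1}$. Then the images of $g$ and $h$ in $\Gamma$ commute. Now $\Gamma$ is the fundamental group of an octagon with opposite sides identified, i.e.\ of the closed orientable surface of genus $2$, so its Abelian subgroups are cyclic. It follows that $g$ and $h$ lie in a subgroup generated by $z$ and one further element. Such a subgroup is Abelian, hence $z^m=1$ and $m=0$.
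\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:diagrams}]
A {\em diagram} from $u\in W$ to $v\in W$ is a compact oriented $1$-manifold with the following additional data. The letters $+$ of $u$ and $-$ of $v$ are attached to distinct initial points of intervals. The letters $-$ of $u$ and $+$ of $v$ are attached to distinct final points of intervals. There may be further boundary points, which we call {\em free ends}. Every interval is labeled by an element of $\hG$ and every circle by a conjugacy class of $\hG$. Diagrams are taken up to diffeomorphisms that preserve all these data. They are composed by gluing along the letters of the common word and multiplying labels in the order given by the orientation. When a circle is formed, this product is well defined up to conjugation. With disjoint union as tensor product, diagrams form a strict monoidal category.

We define $\DD(u,v)$ as the set of formal expressions $z^mw$, with $m\in\bbZ$ and $w$ a diagram from $u$ to $v$, modulo the following relation: If $w'$ arises from $w$ by multiplying the label of one component by $z$, then $z^mw'=z^{m+1}w$. Composition and tensor product add the exponents. They respect the relation because $z$ is central.

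For item a), the group $\langle z\rangle$ acts by changing $m$, and equivariance is clear. By Lemma \ref{lem:classfunction}, the assignment
\begin{equation}
z^mw\,\longmapsto\,m+\sum_{\text{components }c\text{ of }w}\theta(\text{label of }c)
\end{equation}
is a well-defined function $\DD(u,v)\to\bbZ$. It increases by $1$ under the action of $z$, so the action is free. Attaching to every letter its own interval with one free end shows that $\DD(u,v)$ is non-empty.

For item b), let $\rho_u(g)$ be the identity diagram of $u$ with label $g$ on each strand $+$ and label $g^{-1}$ on each strand $-$. The strands $-$ are oriented from the target to the source, so their labels multiply in the opposite order, and $\rho_u$ is a homomorphism. The stated formulas are immediate.

For item c), let $\DD_0$ consist of the classes of diagrams without free ends in which all labels are trivial. These are closed under composition and tensor product. Such a diagram from $u$ to $v$ exists precisely when the letters that require initial points are as numerous as those that require final points, i.e.\ when $\deg u=\deg v$. In the composite $\rho_u(g)\cdot w\cdot\rho_v(g)^{-1}$, every interval of $w$ acquires the factor $g$ at its initial point and the factor $g^{-1}$ at its final point. Its label thus remains trivial, and the composite equals $w$.
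\end{proof}

\end{document}
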